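\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\verti}{vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\DDiam}{Diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Reuleaux polytopes approximate bodies of constant width\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\R^3$, Reuleaux polyhedra describe both the finite sets with Borsuk number 4 and the minimal extremal sets for the V\'azsonyi problem. Sallee proved in 1970 that they approximate every body of constant width. We prove an approximation theorem of this kind in all dimensions. Every body of constant width one in $\R^d$ is a limit of finite intersections of unit balls whose vertices are exactly the centres of the balls. The vertex sets we obtain have Borsuk number $d+1$, and for smooth bodies with principal radii strictly between 0 and 1 their size has the optimal order.

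The three-dimensional theory rests on the V\'azsonyi bound, which has no linear counterpart for $d\ge4$. We replace it by a local truncation procedure that stops after a bounded number of rounds.
\end{abstract}

\section{Introduction}

The \emph{Borsuk problem} and the \emph{V\'azsonyi problem} both concern the pairs of points at which a set attains its diameter. For a finite set $V\subset\R^d$ these pairs are the edges of the \emph{diameter graph} $\DDiam_V$. In dimension three the two problems meet in one family of convex bodies, the Reuleaux polyhedra. The purpose of this paper is to show that such bodies are abundant in every dimension.

Borsuk \cite{Borsuk} asked the following in 1933.
\begin{quote}
Can every bounded subset of $\R^d$ with at least two points be split into $d+1$ parts of smaller diameter?
\end{quote}
The answer is yes for $d\le3$ \cite{Borsuk,Eggleston}. Kahn and Kalai \cite{KK} showed that it is no in high dimensions. Finite counterexamples are now known in dimensions 64 \cite{JB} and 63 \cite{Grinsztajn}, and an infinite one in dimension 9 \cite{OpenAI}. In dimension four, six parts are known to suffice \cite{Tolmachev}. The least number of parts needed for a given set is its \emph{Borsuk number}. For finite $V$ it is the chromatic number of $\DDiam_V$.

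The second problem is a counting question.
\begin{quote}
How many times can the diameter occur among $n$ points of $\R^d$?
\end{quote}
For $d=3$ and $n\ge4$ the answer is $2n-2$, as V\'azsonyi conjectured and as Gr\"unbaum, Heppes and Straszewicz proved (see \cite{KMP}). For $d\ge4$ it is quadratic in $n$ \cite{Erdos,Swanepoel}.

Let $\BB(V)$ be the intersection of the closed unit balls centred at the points of $V$. We call $\BB(V)$ a \emph{Reuleaux polytope} when its vertices are exactly the points of $V$ (Definition \ref{def:reuleaux}). Kupitz, Martini and Perles \cite{KMP} described the extremal sets for the V\'azsonyi problem in $\R^3$ by a condition of this form. L\'opez-Campos, Oliveros and Ram\'irez Alfons\'in \cite{LOR} then proved that a finite subset of $\R^3$ has Borsuk number 4 if and only if it contains the vertex set of a Reuleaux polyhedron. Dam\'asdi \cite{Damasdi} has determined which skeletons occur.

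Much of the interest of these bodies comes from approximation. Reuleaux polygons are dense among the planar bodies of constant width \cite{Blaschke}, and Sallee \cite{Sallee} proved the corresponding theorem in $\R^3$. His theorem has been applied to Borsuk numbers by Hujter and L\'angi \cite{HL}, and Hynd \cite{Hynd} proved a version of it on the way to the density of Meissner polyhedra. This leads to the question that we answer here.
\begin{quote}
Is every body of constant width one in $\R^d$ a limit of Reuleaux polytopes?
\end{quote}

We know of no earlier answer for any $d\ge4$. Lov\'asz \cite{Lovasz} constructed, in every dimension, self-dual polytopes inscribed in a sphere whose diameter graphs have chromatic number $d+1$. They come arbitrarily close to the ball, but they do not reach a general body of constant width. B\'ar\'any and Schneider \cite{BS} proved a different approximation theorem as a substitute for Reuleaux polygons in higher dimensions.

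The difficulty can be seen in the three-dimensional argument of \cite{Hynd}. If $\BB(V)$ has a vertex outside $V$, one adds it to $V$. This creates at least three diameters, while the bound $2n-2$ grows by two, so the process stops. For $d\ge4$ no such count is available, and each added point may create new vertices.

\begin{theorem}\label{main}
Let $d\ge2$, let $K\subset\R^d$ be a body of constant width one, and let $\varepsilon>0$. There is a finite set $V\subset\R^d$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\BB(V)$ is a Reuleaux polytope with vertex set $V$.
\item Both $\conv V$ and $\BB(V)$ are within Hausdorff distance $\varepsilon$ of $K$.
\item $V$ has Borsuk number $d+1$.
\item $V$ has at most $d|V|-\binom{d+1}{2}$ diameters.
\end{enumerate}
\end{theorem}

If $K$ is of class $C^2$ with principal radii of curvature strictly between $0$ and $1$, we can take $|V|=O(\varepsilon^{-(d-1)/2})$, and this order is optimal (Theorem \ref{quant}). We also deduce that sets with a $(d+1)$-critical diameter graph approximate every body of constant width (Corollary \ref{critical}). These results do not decide Borsuk's question in any open dimension. Their limits are discussed in the last section.

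The proof magnifies $K$ near the two ends of a diameter. In the limit, the relation ``at distance one'' becomes polarity between two polyhedra, as in the familiar lifting of power diagrams \cite{Aurenhammer}. There an unwanted vertex can be cut off without creating another unwanted vertex on the same side. The cut is the usual truncation of a simple vertex, dual to stacking on a facet. In dimension three, related moves are the add-expansion of \cite{LOR} and the vertex splitting of \cite{Damasdi}.

Section \ref{prelim} collects the facts on bodies of constant width that we need and builds a starting configuration. Section \ref{keysec} proves the key lemma, which carries out the truncations near one diameter. Section \ref{mainsec} applies it everywhere and proves the main results. Section \ref{remarks} contains some remarks and open questions.

\section{Preliminaries}\label{prelim}

Throughout, $d\ge2$, and $B(p,r)$ is the closed ball with centre $p$ and radius $r$.

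\subsection{Reuleaux polytopes}

The \emph{slack} of two points is
\[
s(p,q)=1-|p-q|^2 .
\]
Two points are \emph{neighbours} if their slack is zero. Thus $\BB(V)=\{z: s(z,v)\ge0\text{ for all }v\in V\}$.

\begin{definition}\label{def:reuleaux}
A point $z\in\BB(V)$ is a \emph{vertex} of $\BB(V)$ if the vectors $z-v$, where $v$ runs over the neighbours of $z$ in $V$, span $\R^d$. We write $\verti\BB(V)$ for the set of vertices. If $V$ is finite and nonempty and $V=\verti\BB(V)$, then $\BB(V)$ is a \emph{Reuleaux polytope}.
\end{definition}

Such a set $V$ has diameter one. For $d=3$ this is the convention of \cite{Hynd,Damasdi}, except that we do not admit the \emph{dangling} vertices, which have only two neighbours. Some authors, including those of \cite{LOR}, also require the faces to form the face lattice of a convex polytope. We return to this in Section \ref{remarks}.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. It is then $(d+1)$-colourable, and if it has $n\ge d$ vertices it has at most $dn-\binom{d+1}2$ edges. A graph is \emph{$k$-critical} if it has chromatic number $k$ and deleting any vertex lowers that number.

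We use two classical theorems.

\begin{theorem}[Lusternik--Schnirelmann, Borsuk \cite{Borsuk}]\label{LSB}
If $\Sph^{d-1}$ is covered by $d$ closed sets, then one of them contains two antipodal points.
\end{theorem}

\begin{theorem}[Local lemma \cite{EL}]\label{LLL}
Consider finitely many events, each of probability at most $p$ and each independent of the family of all but at most $D\ge1$ of the others. If $4pD\le1$, then with positive probability none of them occurs.
\end{theorem}

\subsection{Bodies of constant width}

A body $K_0$ of constant width one is strictly convex and has diameter one. If $k_0(u)$ denotes its boundary point with outer unit normal $u$, then $k_0(u)-k_0(-u)=u$ (see \cite{MMO}). We call $K$ \emph{round} if
\[
K=(1-2\eta)K_0+B(0,\eta)
\]
for such a $K_0$ and some $\eta\in(0,\frac12)$. Round bodies have constant width one, and they tend to $K_0$ as $\eta\to0$. A $C^2$ body of constant width one whose principal radii lie strictly between $0$ and $1$ is round, because subtracting a small constant from its support function leaves a support function.

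\emph{From now on $K$ is a fixed round body.} Its boundary consists of the points $k(u)=(1-2\eta)k_0(u)+\eta u$, and $k(u)-k(-u)=u$. Since $K_0\subset B(k_0(u)-u,1)$, we have
\begin{equation}\label{roll}
B\bigl(k(u)-\eta u,\ \eta\bigr)\subset K\subset B\bigl(k(u)-(1-\eta)u,\ 1-\eta\bigr).
\end{equation}
For unit vectors $u,u'$ the second inclusion gives
\begin{equation}\label{curv}
|k(u)-k(u')|^2\le2(1-\eta)\,(k(u)-k(u'))\cdot u .
\end{equation}
Adding this to the same inequality with $u$ and $u'$ exchanged, and using $(k_0(u)-k_0(u'))\cdot(u-u')\ge0$ for the lower bound, we get
\begin{equation}\label{lip}
\eta|u-u'|\le|k(u)-k(u')|\le|u-u'|,\qquad 0\le(k(u)-k(u'))\cdot u\le|u-u'|^2 .
\end{equation}
Finally, put $\xi=k(-u')-k(-u)$. By \eqref{curv} and \eqref{lip},
\begin{equation}\label{far}
s\bigl(k(u),k(-u')\bigr)=2u\cdot\xi-|\xi|^2\ge\eta|\xi|^2\ge\eta^3|u-u'|^2 .
\end{equation}

\subsection{Regular configurations}

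We work at a small scale $h>0$. Lengths along $\partial K$ will be of order $h$, while depths and slacks will be of order $h^2$.

\begin{definition}
Let $V\subset\R^d$ be finite, $A\ge1$ and $0<c\le1$.
\begin{enumerate}
\item $V$ is \emph{$A$-dense} if for every unit vector $u$ some $v\in V$ satisfies $|v-k(u)|\le Ah$ and $(k(u)-v)\cdot u\le Ah^2$.
\item A point $z\in\R^d$ is a \emph{$c$-point} of $V$ if $s(z,v)\ge-ch^2$ for all $v\in V$. Its \emph{$c$-neighbours} are the points $v\in V$ with $s(z,v)\le ch^2$. It is \emph{$c$-settled} if some point of $V$ is a neighbour of all its $c$-neighbours.
\item $V$ is \emph{$c$-regular} if it is $3$-dense and satisfies the following conditions.
\begin{enumerate}[label=(R\arabic*)]
\item Every ball of radius $h$ contains at most $1/c$ points of $V$.
\item For all $v,w\in V$, either $s(v,w)=0$ or $s(v,w)\ge ch^2$.
\item Every $c$-point with at least $d+1$ $c$-neighbours is $c$-settled.
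\end{enumerate}
\end{enumerate}
\end{definition}

A $c$-regular set is $c'$-regular for every $c'<c$. By (R2), it has diameter at most one.

\begin{lemma}\label{local}
For every $A\ge1$ there is $A'=A'(K,A)$ such that the following holds for small $h$.
\begin{enumerate}[label=(\alph*)]
\item Every $1$-point of an $A$-dense set is within $A'h^2$ of $K$.
\item Let $p$ and $q$ be within $Ah^2$ of $K$, with $s(p,q)\le h^2$. Then both are within $A'h^2$ of $\partial K$. Moreover, $|p-k(u)|\le rh$ implies $|q-k(-u)|\le A'(1+r)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write a $1$-point outside $K$ as $z=k(u)+tu$ with $t>0$. Let $v$ be the point given by density for the direction $-u$. Then $1+h^2\ge|z-v|\ge(z-v)\cdot u\ge1+t-Ah^2$.

(b) If $B(p,t)\subset K$, then $|p-q|+t\le1+Ah^2$. Since $|p-q|\ge1-h^2$, this gives $t\le(A+1)h^2$. The same holds for $q$. So $p=k(u')+O(h^2)$ and $q=k(-u'')+O(h^2)$ for some unit vectors $u',u''$. By \eqref{far}, $|u'-u''|=O(h)$. The last claim now follows from \eqref{lip}.
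\end{proof}

The starting configuration is a net put in general position with a uniform margin, in the spirit of Thurston's jiggling lemma \cite{Thurston}.

\begin{lemma}\label{start}
There is $c>0$ such that for every small $h$ there is a $c$-regular set in which no two points are neighbours.
\end{lemma}

\begin{proof}
The constants in this proof depend only on $K$. Let $U$ be a maximal $h$-separated subset of $\Sph^{d-1}$. For $u\in U$ put $v_u=k(u)-t_uh^2u$, where $t_u\in[1,2]$ will be chosen below. By \eqref{lip}, the set $V=\{v_u:u\in U\}$ is $3$-dense and satisfies (R1) for small $c$. By \eqref{roll}, $B(v_u,h^2)\subset K$. So all slacks in $V$ are at least $h^2$, and (R2) holds. We now arrange that no $c$-point has $d+1$ $c$-neighbours.

By Lemma \ref{local} and \eqref{lip} there is a constant $C$ with the following property. If $v_{u_0},\dots,v_{u_d}$ are $1$-neighbours of a $1$-point $z$, then the $u_j$ are pairwise within $Ch$, and $|z-k(-u_j)|\le Ch$ for all $j$. Call a set of $d+1$ elements of $U$ that are pairwise within $Ch$ a \emph{cluster}. For each cluster fix a numbering $u_0,\dots,u_d$ and a unit vector $\lambda\in\R^{d+1}$ such that $\sum\lambda_j=0$ and $\sum\lambda_jk(u_j)$ is a multiple of $u_0$. This is possible because we have imposed only $d$ linear conditions. By \eqref{lip}, $\sum\lambda_jv_{u_j}=O(h^2)$.

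Put $o=k(-u_0)$ and let $|z-o|\le Ch$. We have
\[
s(z,v)=s(o,v)+2(z-o)\cdot(v-o)-|z-o|^2,\qquad s(o,v_{u_j})=s(o,k(u_j))+2t_{u_j}h^2+O(h^3).
\]
Therefore
\begin{equation}\label{cluster}
h^{-2}\sum_j\lambda_j\,s(z,v_{u_j})=\theta+2\sum_j\lambda_jt_{u_j}+O(h),
\end{equation}
where $\theta$ does not depend on $z$ or on the numbers $t_u$.

Choose the $t_u$ independently and uniformly in $[1,2]$. Some $|\lambda_j|$ is at least $(d+1)^{-1/2}$, so the event $|\theta+2\sum\lambda_jt_{u_j}|\le(d+2)c$ has probability $O(c)$. Each cluster meets a bounded number of other clusters. If $c$ is small, Theorem \ref{LLL} gives a choice for which none of these events occurs. If the $v_{u_j}$ were all $c$-neighbours of a $c$-point $z$, the left side of \eqref{cluster} would have absolute value at most $(d+1)c$. For small $h$ this is impossible.
\end{proof}

\section{The Key Lemma}\label{keysec}

The following lemma says that all points near one end of a diameter of $K$ can be settled by a local change that preserves regularity. It is essential that $\Lambda$ does not depend on $c$.

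\begin{lemma}\label{key}
For every $r\ge1$ there is $\Lambda=\Lambda(K,r)$ with the following property. For every $c\in(0,1)$ there are $c'\in(0,c)$ and $h_0>0$ such that, if $h<h_0$, $V$ is $c$-regular and $u$ is a unit vector, then there is a $c'$-regular set $V'\supset V$ for which
\begin{enumerate}[label=(\alph*)]
\item $V'\setminus V\subset B(k(u),\Lambda h)\cup B(k(-u),\Lambda h)$;
\item the points of $V'\setminus V$ can be added to $V$ one at a time, each with at most $d$ neighbours among the points already present;
\item every $c'$-point of $V'$ in $B(k(u),rh)$ is $c'$-settled.
\end{enumerate}
\end{lemma}

We first describe the limit of a configuration as $h\to0$, in properties {\bf[P1]}--{\bf[P8]}. The two ends of the diameter play symmetric roles, and each property also holds with these roles exchanged.

{\bf [P1] Coordinates.} Fix $u$ and $h$, and identify $u^\perp$ isometrically with $\R^{d-1}$. For $x=(a,\sigma)\in\R^{d-1}\times\R$ with $h^2(\sigma+|a|^2)<1$, put
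\[
\omega(x)=1-\sqrt{1-h^2(\sigma+|a|^2)},\qquad \varphi^{\pm}(x)=k(\pm u)+ha\mp\omega(x)u .
\]
We call $a$ the \emph{horizontal part} of $x$. Since $2\omega(x)-\omega(x)^2=h^2(\sigma+|a|^2)$, for $y=(b,\tau)$ we get
\begin{equation}\label{kernel}
s\bigl(\varphi^+(x),\varphi^-(y)\bigr)=h^2\kappa(x,y)-2\omega(x)\omega(y),\qquad\text{where }\ \kappa(x,y)=\sigma+\tau+2a\cdot b .
\end{equation}
On bounded sets, $\omega$ and its gradient are $O(h^2)$. Hence the function $\kappa_h(x,y)=h^{-2}s(\varphi^+(x),\varphi^-(y))$ tends to $\kappa$ in $C^1$ on bounded sets. Note that $\kappa$ is affine in each variable. We say that $x$ and $y$ are \emph{incident} if $\kappa(x,y)=0$.

{\bf [P2] Bounded sequences.} Let $h_n\to0$, let $u_n$ be unit vectors, and let $\varphi_n^\pm$ be the corresponding maps. A sequence $z_n$ is \emph{bounded on the positive side} if $z_n=\varphi_n^+(x_n)$ with $x_n$ bounded. By \eqref{roll}, this happens exactly when $z_n$ is within $O(h_n)$ of $k(u_n)$ and within $O(h_n^2)$ of $\partial K$. Suppose that this holds, that $q_n$ is within $O(h_n^2)$ of $K$, and that $s(z_n,q_n)\le h_n^2$. Then Lemma \ref{local}(b) shows that $q_n$ is bounded on the negative side.

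{\bf [P3] Blow-ups.} Let $V_n$ be $A$-dense and satisfy (R1) and (R2) at scale $h_n$, with $A$ and $c$ fixed. By (R1), each bounded set contains a bounded number of points of $(\varphi_n^+)^{-1}(V_n)$. List these points by increasing norm, and pass to a subsequence along which each entry of the list converges or tends to infinity. The finite limits form a locally finite family $P$, counted with multiplicity. In the same way $\varphi_n^-$ gives a family $Q$. We call $(P,Q)$ a \emph{blow-up} of $V_n$ at $u_n$. We pass to further subsequences freely.

For large $n$, each member of $P$ or $Q$ is \emph{represented} by a point of $V_n$. A sequence of points of $V_n$ that is bounded on one side represents, along a subsequence, a fixed member. By \eqref{kernel} and (R2), $\kappa\ge0$ on $P\times Q$, and two members are incident if and only if their representatives are neighbours for large $n$.

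{\bf [P4] Admissible pairs.} A pair $(P,Q)$ of locally finite families is \emph{admissible}, with constant $C\ge1$, if $\kappa\ge0$ on $P\times Q$ and, for every $b_0\in\R^{d-1}$, each family has a member $(b,\tau)$ with
\[
|b-b_0|\le C,\qquad \tau\le C(1+|b_0|^2).
\]
We claim that blow-ups are admissible with a constant that depends only on $K$ and $A$. We drop the index $n$. By \eqref{roll}, $\partial K$ contains a point $k(-u')=k(-u)+hb_0+tu$ with $0\le t\le h^2|b_0|^2/\eta$. By \eqref{lip}, $|u-u'|\le2h|b_0|/\eta$. Let $v\in V$ be given by density for the direction $-u'$, and write $v=\varphi^-(b,\tau)$. Then $|b-b_0|\le A$ and
\[
\tfrac12h^2\tau\le(v-k(-u))\cdot u\le Ah^2+Ah|u-u'|+t .
\]
Also $v$ is within $O(h^2)$ of $K$, by Lemma \ref{local}(a). So $v$ is bounded on the negative side, and in the limit it gives the required member of $Q$.

{\bf [P5] Two polyhedra.} For an admissible pair put
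\[
Q^*=\{x:\kappa(x,y)\ge0\text{ for all }y\in Q\},
\]
and define $P^*$ in the same way. Then $\conv P\subset Q^*$ and $\conv Q\subset P^*$. Testing a point $(a,\sigma)$ against the member given by $b_0=-a/C$ shows that
\begin{equation}\label{growth}
\sigma\ge\frac{|a|^2}{2C}-3C^3\qquad\text{for all }(a,\sigma)\in Q^*\cup P^* .
\end{equation}
This applies to the members of $Q$. Hence $Q^*$ is the epigraph of a convex function that on each bounded set is the maximum of finitely many affine functions. For $x\in Q^*$ let $N(x)$ be the family of members of $Q$ incident with $x$. It is finite, and it is nonempty exactly when $x\in\partial Q^*$. In that case the smallest face of $Q^*$ containing $x$ is
\[
F(x)=\{x'\in Q^*:N(x')\supset N(x)\}.
\]
By \eqref{growth}, all proper faces are bounded, so they are polytopes. The point $x$ is a vertex exactly when the horizontal parts of $N(x)$ affinely span $\R^{d-1}$.

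For each $\rho>0$, \eqref{growth} also gives a number $\rho^*$, depending only on $\rho$ and $C$, with the following property. \emph{If $x\in Q^*$, $y\in P^*$, $\kappa(x,y)\le0$, and one of the two horizontal parts has norm at most $\rho$, then $|x|,|y|\le\rho^*$.} Indeed, $\sigma+\tau\le2|a||b|$, and both $\sigma$ and $\tau$ satisfy \eqref{growth}. Applying this twice, we see that if $x\in\partial Q^*$ has horizontal part of norm at most $\rho$, then $F(x)\subset B(0,\rho^{**})$.

{\bf [P6] Settled points.} Let $(P,Q)$ be a blow-up of $V_n$. Let $x_n\to x$ and $z_n=\varphi_n^+(x_n)$. By {\bf[P2]}, the points $v\in V_n$ with $s(z_n,v)\le h_n^2$ represent, for large $n$, members of a fixed finite part of $Q$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item \emph{Let $c_n\to0$ and let $z_n$ be a $c_n$-point of $V_n$. Then $x\in Q^*$, and for large $n$ the $c_n$-neighbours of $z_n$ represent members of $N(x)$. If moreover $x\in\conv P$, then $z_n$ is $c_n$-settled for large $n$.}

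For the last claim, write $x$ as a convex combination of members of $P$. Since $\kappa\ge0$ on $P\times Q$, any member with positive weight is incident with all of $N(x)$. Its representative settles $z_n$.

\item \emph{Let $x$ be a vertex of $Q^*$ and fix $c>0$. For large $n$, $z_n$ is a $c$-point and the representatives of $N(x)$ are $c$-neighbours of $z_n$. If $z_n$ is $c$-settled for infinitely many $n$, then $x\in P$.}

For the last claim, the points that settle $z_n$ are bounded on the positive side, by {\bf[P2]}. They give a member of $P$ that is incident with all of $N(x)$, and the only such point is $x$.
\end{enumerate}

{\bf [P7] Simple pairs.} An admissible pair is \emph{simple} if every vertex of $Q^*$ outside $P$ is incident with exactly $d$ members of $Q$, and every vertex of $P^*$ outside $Q$ is incident with exactly $d$ members of $P$. By (R3) and {\bf[P6]}(ii), every blow-up of a sequence of $c$-regular sets is simple.

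Let the pair be simple and let $x\in\partial Q^*\setminus\conv P$. Then $F(x)$ has a vertex outside $P$. So $N(x)$ has at most $d$ members, and their horizontal parts are affinely independent.

{\bf [P8] Truncation.} \emph{Let $(P,Q)$ be simple, let $x$ be a vertex of $Q^*$ outside $P$, and write $N(x)=\{y_1,\dots,y_d\}$. There are points $y,x_1,\dots,x_d$ such that}
\begin{enumerate}[label=(\roman*)]
\item \emph{$\kappa(x,y)<0$, and $\kappa(x',y)>0$ for every $x'\in P$;}
\item \emph{the members of $Q'=Q\cup\{y\}$ incident with $x_i$ are exactly $y$ and the $y_j$ with $j\ne i$, and their horizontal parts are affinely independent;}
\item \emph{the vertices of $Q'^*$ are $x_1,\dots,x_d$ and the vertices of $Q^*$ other than $x$;}
\item \emph{with $P'=P\cup\{x_1,\dots,x_d\}$, the pair $(P',Q')$ is admissible with the same constant, and it is simple.}
\end{enumerate}

To see this, let $y_0$ be the barycentre of $y_1,\dots,y_d$. The function $\kappa(\cdot,y_0)$ vanishes at $x$ and is positive on the rest of $Q^*$. For $y$ in a bounded neighbourhood of $y_0$, \eqref{growth} shows that $\kappa(\cdot,y)>1$ at all but a fixed finite number of the vertices of $Q^*$ and the members of $P$. So there is a nonempty open set of points $y$ for which (i) holds and $\kappa(\cdot,y)$ is positive at every vertex of $Q^*$ except $x$.

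For a finite subfamily $T$ of $P$, let $G_T$ be the affine subspace of points incident with all of $T$. Consider the countably many subspaces
\begin{equation}\label{flats}
\aff\bigl(G_T\cup\{y_j:j\in J\}\bigr),\qquad J\subset\{1,\dots,d\}.
\end{equation}
We choose $y$ in our open set and outside all the subspaces \eqref{flats} that are proper.

There are $d$ edges of $Q^*$ at $x$. The $i$-th edge is incident with the $y_j$ for $j\neq i$, and it ends at another vertex. The hyperplane $\kappa(\cdot,y)=0$ therefore meets it in one relative interior point, which we call $x_i$. This gives (ii) and (iii), and $(P',Q')$ is admissible. The old vertices of $Q'^*$ keep their incidences and the new ones belong to $P'$. It remains to examine the vertices of $P'^*$.

The points $y,y_1,\dots,y_d$ are affinely independent, because $y$ is not incident with $x$. So every point can be written uniquely as $z=y+\sum_j\lambda_j(y_j-y)$. Then $\kappa(x_i,z)=\lambda_i\,\kappa(x_i,y_i)$, and $\kappa(x_i,y_i)>0$. Hence
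\[
P'^*=\{z\in P^*:\lambda_1,\dots,\lambda_d\ge0\}.
\]
Let $z$ be a vertex of $P'^*$ outside $Q'$. Since $\conv Q'\subset P'^*$, we have $z\notin\conv Q'$. In particular $\sum\lambda_j>1$. Let $T$ be the family of members of $P$ incident with $z$, and let $J=\{j:\lambda_j>0\}$. By {\bf[P7]}, $\dim G_T=d-|T|$. Since $\sum\lambda_j\ne1$,
\[
y=\frac{z-\sum_{j\in J}\lambda_jy_j}{1-\sum_{j\in J}\lambda_j}\in\aff\bigl(G_T\cup\{y_j:j\in J\}\bigr).
\]
This subspace has dimension at most $d-|T|+|J|$, so the choice of $y$ forces $|T|\le|J|$. Thus $z$ is incident with $|T|+d-|J|\le d$ members of $P'$. Being a vertex, it is incident with exactly $d$. This proves (iv).

\begin{proof}[Proof of Lemma \ref{key}]
Take the numbers $\rho^*$ of {\bf[P5]} for blow-ups of $3$-dense sets. Put $\rho=r^{**}$ and $\Lambda=\max\{\rho^*,\rho^{**}\}+1$. Suppose that the lemma fails for some $c$. Then there are $h_n\to0$, $c_n\to0$, $c$-regular sets $V_n$ and unit vectors $u_n$ such that no $V'$ has the required properties with $c'=c_n$. Let $(P,Q)$ be a blow-up of $V_n$ at $u_n$. It is simple by {\bf[P7]}.

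Only finitely many vertices of $Q^*$ in $B(0,\rho)$ lie outside $P$. Apply {\bf[P8]} to them one after another. By {\bf[P8]}(iii), no new vertex outside the first family appears. We obtain a simple pair $(P',Q')$ in which every vertex of $Q'^*$ in $B(0,\rho)$ belongs to $P'$. By {\bf[P5]}, all the added members have norm at most $\Lambda-1$.

We now represent the added members by points of $\R^d$, in the order in which they were added. A member $y$ is represented by $\varphi_n^-(y)$. For a member $x_i$ we ask for a point that is a neighbour of the representatives of $y$ and of the $y_j$ with $j\ne i$. These are $d$ equations in $\kappa_{h_n}$. By {\bf[P1]} and {\bf[P8]}(ii), they converge in $C^1$ to a nonsingular linear system with solution $x_i$. So for large $n$ they have a solution $x_{i,n}$ with $x_{i,n}\to x_i$, and we represent $x_i$ by $\varphi_n^+(x_{i,n})$. Let $V_n'$ be $V_n$ together with these new points.

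For large $n$ the set $V_n'$ is $3$-dense and satisfies (a), and it satisfies (R1) with a fixed constant. By {\bf[P2]}, the pairs with slack at most $h_n^2$ that involve a new point represent finitely many pairs of $P'\times Q'$. For each such pair, either $\kappa>0$, or the incidence is one of those in {\bf[P8]}(ii), in which case the representatives are neighbours by construction. So (R2) also holds with a fixed constant, (b) holds, and $(P',Q')$ is a blow-up of $V_n'$.

Therefore (R3) or (c) must fail for $V_n'$ with constant $c_n$. That is, there is a $c_n$-point $z_n$ of $V_n'$ that is not $c_n$-settled. It has at least one $c_n$-neighbour, so it is within $O(h_n^2)$ of $\partial K$. Along a subsequence we are in one of two cases.

{\bf Case 1)} $z_n$ has at least $d+1$ $c_n$-neighbours. If all of them are in $V_n$, then (R3) for $V_n$ shows that $z_n$ is $c_n$-settled. So one of them is a new point. By {\bf[P2]}, $z_n$ is then bounded on one side, say the positive one. Its coordinates converge along a subsequence to a point $x\in Q'^*$ with $|N(x)|\ge d+1$. By {\bf[P7]}, $x\in\conv P'$. This contradicts {\bf[P6]}(i).

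{\bf Case 2)} $z_n\in B(k(u_n),rh_n)$. Its coordinates converge along a subsequence to a point $x\in\partial Q'^*$ with horizontal part of norm at most $r$. By {\bf[P5]}, $F(x)\subset B(0,\rho)$. So all vertices of $F(x)$ belong to $P'$, and $x\in\conv P'$. This again contradicts {\bf[P6]}(i).
\end{proof}

\section{Main Results}\label{mainsec}

We first apply Lemma \ref{key} in all directions. We then discard the superfluous points and show that what remains is the vertex set of a Reuleaux polytope. We finish with critical configurations.

\subsection{Settling all points}

\begin{proposition}\label{closed}
There is $c>0$ such that for every small $h$ there is a $c$-regular set $W$ in which every $c$-point is $c$-settled. Moreover, $|W|=O(h^{1-d})$, and the graph of neighbours on $W$ is $d$-degenerate.
\end{proposition}

\begin{proof}
Put $r=2^{**}+1$, in the notation of {\bf[P5]} for $3$-dense sets, and let $\Lambda$ be given by Lemma \ref{key}. For a constant $\Lambda'\ge\max\{\Lambda+2,r\}$ write
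\[
X_u=B(k(u),\Lambda'h)\cup B(k(-u),\Lambda'h).
\]
By Lemma \ref{local} we can choose $\Lambda'$, depending only on $K$, so that the following holds. If $p$ and $q$ are $1$-points of a $3$-dense set, $s(p,q)\le h^2$, and $p$ is within $\Lambda h$ of $k(u)$ or $k(-u)$, then $q\in X_u$.

Let $U$ be a maximal $h$-separated subset of $\Sph^{d-1}$. By \eqref{lip}, each $X_u$ with $u\in U$ meets a bounded number of the others. So $U$ splits into classes $U_1,\dots,U_L$, with $L$ depending only on $K$, such that the sets $X_u$ within one class are pairwise disjoint.

Let $W_0$ and $c_0$ be given by Lemma \ref{start}. Suppose that $W_{j-1}$ is $c_{j-1}$-regular, and let $c_j$ be the constant that Lemma \ref{key} gives for $c_{j-1}$. Apply that lemma to $W_{j-1}$ separately for each $u\in U_j$, obtaining sets $W^u$. Let $W_j$ be the union of $W_{j-1}$ and these sets. The choice of $X_u$ has three consequences.
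\begin{itemize}
\item Points added for different directions have slack greater than $h^2$.
\item A ball of radius $h$ contains points added for at most one direction.
\item A $c_j$-point of $W_j$ has the same $c_j$-neighbours in $W_j$ as in $W^u$ if it lies in $X_u$. If it lies in no $X_u$, all its $c_j$-neighbours are in $W_{j-1}$.
\end{itemize}
Hence $W_j$ is $c_j$-regular and its graph is $d$-degenerate. Also, for $u\in U_j$, every $c_j$-point of $W_j$ in $B(k(u),rh)$ is $c_j$-settled.

Put $W=W_L$. The constants $c_0,\dots,c_L$ do not depend on $h$. The set $W$ lies within $O(h)$ of $\partial K$, so (R1) gives $|W|=O(h^{1-d})$.

It remains to show that later rounds do not undo earlier ones. If no $c>0$ works for all small $h$, there are $h_n\to0$, $\gamma_n\to0$, and $\gamma_n$-points $z_n$ of the corresponding sets $W$ that are not $\gamma_n$-settled. Each $z_n$ has a $\gamma_n$-neighbour, so it is within $O(h_n^2)$ of $\partial K$. It is therefore within $2h_n$ of $k(u_n)$ for some $u_n\in U$. We may assume that $u_n\in U_j$ for a fixed $j$.

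Take a blow-up $(P,Q)$ of $W$ at $u_n$ that contains a blow-up $(P_j,Q_j)$ of $W_j$. We may assume that the coordinates of $z_n$ converge to a point $x\in\partial Q^*$. Its horizontal part has norm at most $2$. Let $x^-$ be the point of $\partial Q_j^*$ with the same horizontal part. Since $Q^*\subset Q_j^*$, the point $x$ is equal to $x^-$ or lies above it.

The vertices of the smallest face of $Q_j^*$ containing $x^-$ have norm at most $r-1$. By round $j$ and {\bf[P6]}(ii), they belong to $P_j$. So $x^-\in\conv P\subset Q^*$. As $x$ is on the boundary of the epigraph $Q^*$, we get $x=x^-\in\conv P$. This contradicts {\bf[P6]}(i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove the following quantitative statement.

\begin{theorem}\label{quant}
Let $K\subset\R^d$ be round. There is $C=C(K)$ such that for every small $h$ there is a set $V$ with at most $Ch^{1-d}$ points and the following properties.
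\begin{enumerate}[label=(\roman*)]
\item $V=\verti\BB(V)$.
\item Both $\conv V$ and $\BB(V)$ are within Hausdorff distance $Ch^2$ of $K$.
\item $\DDiam_V$ is $d$-degenerate and has chromatic number $d+1$.
\end{enumerate}
Conversely, for small $h$, every Reuleaux polytope within Hausdorff distance $h^2$ of $K$ has at least $h^{1-d}/C$ vertices.
\end{theorem}

\begin{proof}
Let $W$ and $c$ be given by Proposition \ref{closed}. Consider the sets of neighbours in $W$ of the points of $W$. For each such set that is maximal under inclusion, keep one point that has it as its set of neighbours. Let $V$ be the set of points kept. It inherits (R1), (R2), degeneracy and the bound on the size.

We establish several claims for small $h$. To prove such a claim we consider an arbitrary sequence $h_n\to0$ and take blow-ups.

\begin{itemize}
\item[\textbf{[a]}] \emph{In a blow-up $(P,Q)$ of $W$, the members represented by points of $V$ are, as a set, the vertices of $Q^*$ and of $P^*$.}

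By {\bf[P6]}(ii), every vertex of $Q^*$ belongs to $P$. For large $n$, the neighbours in $W$ of the representative of $x\in P$ are the representatives of $N(x)$. If $x$ is not a vertex, then $N(x)$ is strictly contained in $N(x')$ for some vertex $x'$, so the representative of $x$ is not kept. If $x$ is a vertex, then any points of $W$ that are neighbours of all the representatives of $N(x)$ have coordinates tending to $x$. So the representatives of $N(x)$ form a maximal set of neighbours, and the point kept for this set represents $x$.

\item[\textbf{[b]}] \emph{$V$ is $A$-dense for some $A=A(K)$, and (ii) holds.}

In any blow-up of $W$, the face of $Q^*$ over the horizontal origin has a vertex of norm at most $\rho=1^{**}$, by {\bf[P5]}. By [a], this vertex is represented in $V$. Since the directions $u_n$ are arbitrary, $V$ is $A$-dense for small $h$ with $A=\rho^2+\rho+1$. So the support function of $\conv V$ is at least that of $K$ minus $Ah^2$. By Lemma \ref{local}(a), the support function of $\BB(V)$ is at most that of $K$ plus $A'h^2$. Since $\conv V\subset\BB(V)$, (ii) follows.

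\item[\textbf{[c]}] \emph{In every blow-up $(P,Q)$ of $V$, the members of $P$ are the vertices of $Q^*$.}

Along a subsequence, $(P,Q)$ is contained in a blow-up $(\widetilde P,\widetilde Q)$ of $W$. By [a], $P$ and $Q$ consist of the vertices of $\widetilde Q^*$ and $\widetilde P^*$. Each member of $\widetilde Q$ lies on or above a face of $\widetilde P^*$, hence on or above a point of $\conv Q$. Its inequality therefore follows from those of $Q$, and $Q^*=\widetilde Q^*$.

\item[\textbf{[d]}] \emph{$V\subset\verti\BB(V)$.}

Let $v_n\in V$. It has a neighbour in $W$, so it is within $O(h_n^2)$ of $\partial K$. Blow up $V$ at directions $u_n$ for which $k(u_n)$ is nearest to $v_n$. By [c], $v_n$ represents a vertex $(a,\sigma)$ of $Q^*$. This vertex is incident with $d$ members of $Q$ whose horizontal parts $b_1,\dots,b_d$ are affinely independent. The vectors from their representatives to $v_n$ have component $1+o(1)$ along $u_n$ and component $h_n(a-b_j+o(1))$ in $u_n^\perp$. They are linearly independent for large $n$.

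\item[\textbf{[e]}] \emph{$\verti\BB(V)\subset V$.}

Suppose that $z_n$ is a vertex of $\BB(V)$ outside $V$. Choose a set $S_n$ of $d$ neighbours of $z_n$ in $V$ such that the vectors $z_n-v$, $v\in S_n$, are linearly independent. Then $S_n$ spans a hyperplane, and only two points of $\R^d$ are neighbours of all of $S_n$: the point $z_n$ and its mirror image in that hyperplane.

Blow up $V$ at directions $u_n$ for which $k(u_n)$ is nearest to $z_n$. We may assume that $z_n=\varphi_n^+(x_n)$ with $x_n\to x\in Q^*$, and that $S_n$ represents a fixed subfamily $S$ of $N(x)$. Let $F$ be the face of $Q^*$ formed by its points incident with all of $S$. If $F$ had two vertices, their representatives would be two points of $V$ that are neighbours of all of $S_n$, and $z_n$ would be one of them. So $F=\{x\}$.

By [c], $x$ is represented by a point $\varphi_n^+(x_n')\in V$, where $x_n'\to x$ and $x_n'\ne x_n$. We may assume that $(x_n-x_n')/|x_n-x_n'|$ tends to a unit vector $e$. Let $y=(b,\tau)\in N(x)$ be represented by $\varphi_n^-(y_n)$. Since $z_n\in\BB(V)$,
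\[
\kappa_{h_n}(x_n,y_n)\ge0=\kappa_{h_n}(x_n',y_n),
\]
with equality if $y\in S$. The mean value theorem and {\bf[P1]} give $(2b,1)\cdot e\ge0$, with equality if $y\in S$. Hence $x+te\in F$ for small $t>0$, which is a contradiction. Together with [d], this proves (i).

\item[\textbf{[f]}] \emph{$\DDiam_V$ has chromatic number $d+1$.}

The upper bound follows from degeneracy. For the lower bound we use Theorem \ref{LSB}, as Lov\'asz \cite{Lovasz} did for inscribed polytopes. For a probability vector $\alpha$ on $V$ and a unit vector $u$, put
\[
m(\alpha)=\sum_v\alpha_vv,\qquad \Var(\alpha)=\sum_v\alpha_v|v-m(\alpha)|^2,\qquad \Phi_u(\alpha)=2u\cdot m(\alpha)+\Var(\alpha).
\]
Let $M(u)=\max_\alpha\Phi_u(\alpha)$. Expanding the squares gives, for any two probability vectors,
\begin{equation}\label{identity}
\sum_{v,w}\alpha_v\beta_w\,s(v,w)+|m(\alpha)-m(\beta)-u|^2=2-\Phi_u(\alpha)-\Phi_{-u}(\beta).
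\end{equation}
We claim that, uniformly in $u$,
\begin{equation}\label{gap}
2-M(u)-M(-u)\le o(h^2).
\end{equation}

Blow up $V$ at arbitrary directions $u_n$, and let $x=(a,\sigma)$ minimize $\sigma+|a|^2$ over $Q^*$. The gradient $(2a,1)$ is a nonnegative combination of the vectors $(2b,1)$ with $(b,\tau)\in N(x)$. So $a$ is the horizontal part of a convex combination $\beta$ of members of $N(x)$. By [c], $x$ is a convex combination $\alpha$ of members of $P$ that lie in $F(x)$. These are incident with all of $N(x)$. Transfer $\alpha$ and $\beta$ to the representatives in $V$. Then the sum in \eqref{identity} vanishes, and $m(\alpha)-m(\beta)-u_n=o(h_n)$ by {\bf[P1]}. This proves \eqref{gap}.

For $v\in V$ let $D_v$ be the set of unit vectors $u$ such that $\Phi_u$ has a maximizer $\alpha$ with $\alpha_v\ge1/(d+2)$. These sets are closed. They cover $\Sph^{d-1}$ by Carath\'eodory's theorem, because $\Phi_u(\alpha)$ depends on $\alpha$ only through $\sum\alpha_v(v,|v|^2)\in\R^{d+1}$. Suppose that $u\in D_v$ and $-u\in D_w$. All terms on the left of \eqref{identity} are nonnegative, so \eqref{gap} gives $s(v,w)\le o(h^2)$. For small $h$, (R2) then shows that $v$ and $w$ are neighbours. Thus, in a proper colouring, the union of the sets $D_v$ over one colour class contains no antipodal pair. By Theorem \ref{LSB}, at least $d+1$ colours are needed.
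\end{itemize}

For the converse statement, let $\BB(V)$ be a Reuleaux polytope within $h^2$ of $K$. Given $u$, let $z$ maximize $z\cdot u$ over $\BB(V)$. By \eqref{roll}, $|z-k(u)|=O(h)$. The boundary point $z$ has a neighbour $v\in V\subset\BB(V)$, and $|v-k(-u)|=O(h)$ by Lemma \ref{local}(b). By \eqref{lip}, the sphere $\Sph^{d-1}$ is then covered by $|V|$ sets of diameter $O(h)$. This gives the lower bound on $|V|$.
\end{proof}

To obtain Theorem \ref{main}, replace the given body by a round body within $\varepsilon/2$ of it, and apply Theorem \ref{quant} with $h$ small. Part (iv) follows from degeneracy.

\subsection{Critical configurations}

The 4-critical diameter graphs in $\R^3$ are the central objects of \cite{LOR}. Their analogues can be found near every body of constant width.

\begin{corollary}\label{critical}
Let $K\subset\R^d$ be a body of constant width one and let $\varepsilon>0$. There is a finite set $V'$ of diameter one such that $\DDiam_{V'}$ is $(d+1)$-critical and both $\conv V'$ and $\BB(V')$ are within Hausdorff distance $\varepsilon$ of $K$.
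\end{corollary}

\begin{proof}
We may assume that $K$ is round. Let $V$ be given by Theorem \ref{quant}, and let $V'\subset V$ be minimal with Borsuk number $d+1$ and diameter one. By Lemma \ref{local}, each $v\in V'$ can be written as $k(u_v)+O(h^2)$, and neighbours $v,w$ satisfy $|u_v+u_w|=O(h)$.

Fix $t>0$. We claim that for small $h$ every unit vector $u$ is within $t$ of some $u_v$. Suppose not. Every point of $V'$ has a neighbour in $V'$, so all the $u_v$ are at distance at least $t/2$ from both $u$ and $-u$. Project them to $u^\perp$ and normalize. Neighbours then go to points of $\Sph^{d-2}$ that are antipodal up to $O(h/t)$. The radial projections of the facets of a regular simplex cover $\Sph^{d-2}$ by $d$ closed sets without antipodal pairs. For small $h$ they give a proper $d$-colouring of $V'$, which is a contradiction.

Let $H$ be the support function of $K$. By the claim and \eqref{lip}, the support function of $\conv V'$ is at least $H-t^2-O(h^2)$. Since $H(u)+H(-u)=1$, the support function of $\BB(V')$ is then at most $H+t^2+O(h^2)$. As $\conv V'\subset\BB(V')$, it suffices to take first $t$ and then $h$ small.
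\end{proof}

\section{Concluding remarks}\label{remarks}

A ball polytope is called \emph{standard} if its faces form the face lattice of a convex polytope. It is proved in \cite{LOR} that if $V\subset\R^3$ has diameter one and $\DDiam_V$ is 4-critical, then $\BB(V)$ is a standard Reuleaux polyhedron. So for $d=3$, Corollary \ref{critical} recovers Sallee's theorem in the standard form.

For $d\ge4$ we do not claim that our polytopes are standard. In $\R^4$, the points of $V$ dual to an edge of $\BB(V)$ lie on a circle. Self-duality of the face lattice therefore requires the vertices of each 2-face to be concyclic, and our construction does not impose this. We do not know whether standard Reuleaux polytopes approximate every body of constant width when $d\ge4$.

We have shown that the Reuleaux polytopes of Theorem \ref{main} have vertex sets with Borsuk number $d+1$. We have not shown that the vertex set of every Reuleaux polytope has Borsuk number at least $d+1$. Nor have we shown that every finite set with Borsuk number at least $d+1$ contains such a vertex set. Both statements hold for $d=3$ by \cite{KMP,LOR}, and it would be interesting to decide them for $d=4$.

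Finally, it is not known whether the largest Borsuk number in $\R^d$ is always attained by a finite set \cite[Problem 2.2]{Kalai}. Theorem \ref{main} shows that finite sets close to any body of constant width attain the value $d+1$ forced by Theorem \ref{LSB}. Our diameter graphs are $d$-degenerate, so this construction cannot give more, even near the counterexample of \cite{OpenAI}.

\end{document}
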